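# Approximating Least Fixed Points of Probabilistic Systems of Polynomials in NC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fixed-point equations $X_i=f_i(X_1,\ldots,X_n)$ in which every $f_i$ has nonnegative coefficients of sum at most $1$. Their least solution $\mu$ gives the extinction probabilities of branching processes and the termination probabilities of stochastic context-free grammars. It can be approximated in polynomial time, but the known algorithms are sequential, and even deciding whether a component of $\mu$ is positive is P-complete. We prove that approximating $\mu$ is nevertheless in NC. Uniform circuits of polynomial size and polylogarithmic depth compute guaranteed lower and upper bounds on $\mu$ to any number of bits given in unary, with no assumption on the system. In particular, polylogarithmic space suffices. As an application, the probability that an arbitrary stochastic context-free grammar generates a given word can be approximated in NC.

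## 1 Introduction

A *probabilistic system of polynomials* (PSP) is a vector $f=(f_1,\ldots,f_n)$ of polynomials in $X_1,\ldots,X_n$, each having nonnegative rational coefficients of sum at most $1$. We are interested in the least nonnegative solution $\mu_f$ of
$$X_1=f_1(X_1,\ldots,X_n),\quad\ldots,\quad X_n=f_n(X_1,\ldots,X_n).$$
For example, let $\epsilon=2^{-k}$ and consider
$$X_1=(\tfrac12+\epsilon)X_1^2+(\tfrac12-\epsilon),\qquad X_2=(1-\epsilon)X_1X_2+\epsilon .$$
The first component of $\mu_f$ is about $1-4\epsilon$, and the second is about $1/5$. So the leading bits of one component may depend on an exponentially small gap in another.

The components of $\mu_f$ are the extinction probabilities of a multi-type branching process [10]. They are also the termination probabilities of a stochastic context-free grammar, or of a recursive Markov chain with one exit [7]. Esparza, Gaiser and Kiefer [4] singled out two computational problems:

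1. decide whether $\mu_f=\overline1$ (*consistency*);
2. compute bounds $\mathbf{lb}\le\mu_f\le\mathbf{ub}$ of prescribed accuracy.

Etessami and Yannakakis [7] solved Problem (1) in polynomial time, and [4] made this strongly polynomial. Kiefer, Semukhin and Widdershoven [13] later placed it in NC.

For Problem (2), the algorithm of [4] converges linearly, but comes without a bound on its running time. Etessami, Stewart and Yannakakis [6] then obtained polynomial time. They also showed that comparing a component of $\mu_f$ exactly with a rational number is equivalent to the problem PosSLP, for which no polynomial-time algorithm is known.

The algorithm of [6] is sequential in two ways. It first finds the zero components of $\mu_f$, which amounts to the P-complete emptiness problem for context-free grammars [12]. It then performs a number of Newton steps that is linear in the size of $f$. In the example, Newton's method started at $\overline0$ does need about $k$ steps. Furthermore, acyclic PSPs are arithmetic circuits of exponential degree, to which the depth reduction of Valiant, Skyum, Berkowitz and Rackoff [16] does not apply. All this suggests that Problem (2) is P-complete.

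We show that it is in NC. Given $f$ and a number $j$ in unary, of total length $N$, circuits of polynomial size and depth $O(\log^5N)$ compute bounds satisfying
$$\mathbf{lb}\le\mu_f\le\mathbf{ub},\qquad \mathbf{ub}-\mathbf{lb}\le 2^{-j}(\overline1-\mu_f).$$
Thus the extinction probabilities are obtained with small absolute error, and the survival probabilities $\overline1-\mu_f$ even with small relative error. To our knowledge, no algorithm using polylogarithmic depth or space was known before, even for constant absolute error. The result is close to the boundary of what can be expected. Relative error for $\mu_f$ itself is P-hard, and so is constant absolute error once the equations may contain maxima.

Let $\mathbf y=\overline1-\mu_f$. Newton's method needs only polylogarithmically many steps once $\mathbf y$ is known within a quasi-polynomial factor. We compute such an estimate using two new ideas.

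The first is an operator that *accelerates* a branching process without changing $\mathbf y$. After $O(\log n)$ applications, the generating function at a single point determines $\mathbf y$ within a factor $2n^2$. We analyse the operator through a Markov chain that depends on the unknown $\mathbf y$. The algorithm never sees this chain.

The accelerated generating functions are far too large to write down. The second idea is to store a function $G$ only at points with at most two nonzero coordinates, and to measure the error by the least $K$ such that the stored values lie between $G(\mathbf x)$ and $K\cdot G(\mathbf x/K)$. Such an error leaves the linear part of $G$ intact, so it preserves exponentially small gaps like the one in the example. It also behaves well under composition.

Several ingredients have precedents. Alternating squaring with compression is the scheme of Peng and Spielman's parallel Laplacian solver [15]. Removing self-loops is the basic step of state elimination for Markov chains [9]. The inequalities behind our compression are of Bonferroni type [8]. The treatment of consistency follows [4, 7, 13], and that of Newton's method follows [5, 6].

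Section 2 fixes notation. Section 3 reduces the problem to a convenient class of PSPs. Section 4 introduces the acceleration operator, and Section 5 presents the algorithm. Section 6 gives the application to grammars and the lower bounds, and Section 7 concludes.

## 2 Preliminaries

*Vectors and matrices.* Let $[n]=\{1,\ldots,n\}$. The vector with all components equal to $r$ is written $\overline r$. The relations $\le$ and $\prec$ mean $\le$ and $<$ in every component. We write $\mathbf x\odot\mathbf z$ for the componentwise product, and $\mathbf x[v:=t]$ for $\mathbf x$ with its $v$-th component replaced by $t$. The $k$-th unit vector is $\boldsymbol\delta_k$. Norms are maximum norms, $\rho$ is the spectral radius, and logarithms are binary. We use the Perron–Frobenius theorem freely.

*Probabilistic systems of polynomials.* A PSP is given as a list of monomials for each $f_i$, with coefficients written as fractions and exponents in binary. Auxiliary variables for repeated squares and partial products reduce the degree to at most $2$ without changing $\mu_f$ on the original variables [6, 7]. This takes logarithmic space, so we assume degree at most $2$ throughout.

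Let $s$ be the size of $f$. After padding with equations $X=0$, we may assume $2\le n\le s$. The coefficients have a common denominator of at most $2^s$.

Let $f'$ be the Jacobian, and let $B$ be the symmetric bilinear map with nonnegative coefficients that gives the quadratic part of $f$. Then
$$f(\mathbf x+\mathbf e)=f(\mathbf x)+f'(\mathbf x)\mathbf e+B(\mathbf e,\mathbf e),\qquad f'(\mathbf x+\mathbf e)\mathbf z=f'(\mathbf x)\mathbf z+2B(\mathbf e,\mathbf z).$$
We put $\mu=\mu_f$, $\mathbf y=\overline1-\mu$, $\mathbf d=\overline1-f(\overline1)$, $A=f'(\overline1)$, and
$$g(\mathbf x)=\overline1-f(\overline1-\mathbf x)=\mathbf d+A\mathbf x-B(\mathbf x,\mathbf x).$$
The map $g$ is monotone on $[0,1]^n$, and $\mathbf y$ is its greatest fixed point. By the Knaster–Tarski theorem, $\mathbf x\le g(\mathbf x)$ implies $\mathbf x\le\mathbf y$. From $g(\mathbf y)=\mathbf y$ we get
$$(\mathit{Id}-f'(\mu))\,\mathbf y=\mathbf d+B(\mathbf y,\mathbf y). \tag{1}$$

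The *dependency graph* has an edge from $i$ to $k$ if $X_k$ occurs in $f_i$. We abbreviate "strongly connected component" to SCC. The variable $X_i$ is *consistent* if $\mathbf y_i=0$.

*Parallel computation.* Circuits are Boolean, have bounded fan-in, and are logspace-uniform. We use the following standard facts about inputs of length polynomial in $N$.

- Iterated addition, multiplication, division with remainder, comparison and table lookup have polynomial size and depth $O(\log N)$ [11].
- Graph reachability, and the inverse and characteristic polynomial of a rational matrix, have polynomial size and depth $O(\log^2N)$ [3].
- Depth $O(\log^cN)$ can be simulated in space $O(\log^cN)$ [2].

## 3 Reduction to uniformly deficient PSPs

We want to multiply $f$ by $1-\gamma$ for a tiny $\gamma>0$, so that $\mathbf d\ge\overline\gamma$. This can change $\mu$ drastically if $f$ has consistent variables, so we remove those first. We do not determine all zero components of $\mu$.

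Call an SCC $S$

- *deficient* if $\mathbf d_i>0$ for some $i\in S$;
- *supercritical* if $\rho(A_{SS})>1$;
- *closed* if it is not deficient and, for all $i\in S$, every monomial of $f_i$ contains a variable of $S$.

An SCC is *bad* if it has one of these three properties. If $S$ is closed, then $\mu_S=\overline0$, because the iterates $f^k(\overline0)$ vanish on $S$.

The following lemma is essentially known [6, 7, 13]. We prove it in the form we need.

**Lemma 3.1.** *If no bad SCC is reachable from $i$, then $\mathbf y_i=0$. Otherwise $\mathbf y_i\ge\beta:=2^{-3s^2}$.*

*Proof.* If $X_k$ occurs in $f_i$, then $\mathbf y_i=g_i(\mathbf y)\ge2^{-s}\mathbf y_k$. For the second claim it therefore suffices to find, in every bad SCC $S$, a component of $\mathbf y$ that is at least $2^{-2s^2}$. This is clear if $S$ is deficient or closed.

If $S$ is supercritical, a multiple of the Perron vector of $A_{SS}$ satisfies $\mathbf v\ge\overline0$ and $A_{SS}\mathbf v\ge\mathbf v+\overline1$. Let $\mathbf v$ be a vertex of this polyhedron. Cramer's rule gives $\|\mathbf v\|\le(2n2^s)^n\le2^{2s^2}$. Since the row sums of $A$ are at most $2$, we have $\|\mathbf v\|\ge1$. Let $\mathbf x$ equal $\mathbf v/\|\mathbf v\|^2$ on $S$ and $0$ elsewhere. For $i\in S$,
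$$g_i(\mathbf x)\ge \mathbf x_i+\|\mathbf v\|^{-2}-\|\mathbf x\|^2=\mathbf x_i .$$
Hence $\mathbf x\le g(\mathbf x)$, so $\mathbf x\le\mathbf y$, and $\|\mathbf x\|\ge2^{-2s^2}$.

For the first claim we proceed bottom-up. Let $S$ be an SCC that is not bad, and assume that $\mathbf y$ vanishes on all other SCCs reachable from it. Then $\mathbf y_S=A_{SS}\mathbf y_S-B(\mathbf y,\mathbf y)_S$. Suppose $\mathbf y_S\neq\overline0$. Then $A_{SS}$ is nonzero and irreducible, and $\mathbf y_S\succ\overline0$.

Multiplying by a left Perron vector gives $\rho(A_{SS})=1$ and $B(\mathbf y,\mathbf y)_S=\overline0$. So no monomial of an $f_i$ with $i\in S$ has two factors from $S$, and $A_{SS}$ is substochastic. Being irreducible with spectral radius $1$, it is stochastic. Thus $S$ is closed, a contradiction. ∎

The bad SCCs can be found in depth $O(\log^2s)$. Indeed, a nonnegative matrix $M$ has $\rho(M)\le1$ iff $\det((1+z)\mathit{Id}-M)$ has only nonnegative coefficients as a polynomial in $z$. If $\rho(M)\le1$, all roots have real part at most $0$. Otherwise $\rho(M)-1$ is a positive root.

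The *reduced* PSP is obtained by substituting $1$ for all consistent variables, and then replacing $f_i$ by $0$ whenever $X_i$ is consistent or belongs to a closed SCC. Its least fixed point agrees with the original one on all variables that were not consistent. We keep the values $s$ and $\beta$ of the original system.

**Lemma 3.2.** *Let $f$ be reduced, and let $\Gamma=2^{9s^3}$. Then $\rho(f'(\mu))<1$ and $\|(\mathit{Id}-f'(\mu))^{-1}\|\le\Gamma$. Moreover, for $0<\gamma<1$,*
$$\mu_{(1-\gamma)f}\le\mu\le\mu_{(1-\gamma)f}+\gamma\Gamma\cdot\overline1 .$$

*Proof.* We have $\mathbf y\ge\overline\beta$. By (1), the matrix $M_{ik}=f'(\mu)_{ik}\,\mathbf y_k/\mathbf y_i$ is substochastic. Call $i$ an *exit* if $\mathbf d_i>0$ or $f_i$ has a quadratic monomial. The row of an exit has sum at most $1-2^{-s}\beta^2$. In any other row, $f_i$ is linear, and $M_{ik}\ge2^{-s}\beta$ for each $X_k$ occurring in $f_i$.

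Every $i$ has a path to an exit. If $f_i$ was replaced by $0$, then $i$ is an exit. Otherwise $i$ reached a bad SCC of the original system along inconsistent variables, and every bad SCC $S$ contains an exit. For supercritical $S$ this holds because some row sum of $A_{SS}$ exceeds $1$, which requires a monomial with two factors from $S$.

Following such a path to its first exit shows $\|M^n\|\le1-(2^{-s}\beta^2)^n$. Hence
$$\|(\mathit{Id}-f'(\mu))^{-1}\|\le\beta^{-1}\,n\,(2^s\beta^{-2})^n\le\Gamma .$$
Finally, let $\mu'=\mu_{(1-\gamma)f}$ and $\mathbf e=\mu-\mu'\ge\overline0$. Then $\mathbf e=f(\mu)-f(\mu')+\gamma f(\mu')\le f'(\mu)\mathbf e+\overline\gamma$, so $\|\mathbf e\|\le\gamma\Gamma$. ∎

Given the precision $j$, we set
$$p=j+13s^3,\qquad\gamma=2^{-p},\qquad N=s+j,$$
and replace the reduced PSP by its multiple with the factor $1-\gamma$. Until Section 5.3, the symbols $f,g,\mu,\mathbf y,\mathbf d,B$ refer to this new system. It is *uniformly deficient*:
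$$\mathbf y\ \ge\ g(\overline0)=\mathbf d\ \ge\ \overline\gamma .$$

## 4 Accelerating the branching process

The functions in this section are exact mathematical objects. Section 5 explains how to approximate them.

### 4.1 Survival functions

A *survival function* is a function $G:[0,1]^n\to[0,1]$ of the form $G(\mathbf x)=1-h(\overline1-\mathbf x)$, where $h$ is a power series with nonnegative coefficients of sum at most $1$. Equivalently, $G$ is a countable convex combination of the constant $1$ and of functions
$$1-\prod_k(1-\mathbf x_k)^{\nu_k},\qquad\nu\in\mathbb N^n. \tag{2}$$
A *survival map* is an $n$-tuple of survival functions. An example is $g$.

Survival functions are continuous and monotone. They include the projections and are closed under convex combinations and composition. They are concave along nonnegative directions, because a product of nonnegative, nonincreasing, convex functions of one variable is convex.

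The next lemma eliminates a self-loop.

**Lemma 4.1.** *Let $H$ be a survival function with $H(\overline0)>0$, and let $v\in[n]$. For every $\mathbf x$, the equation $t=H(\mathbf x[v:=t])$ has a unique solution $H^*(\mathbf x)$ in $[0,1]$. For $t\in[0,1]$,*
$$H(\mathbf x[v:=t])\ge t\iff t\le H^*(\mathbf x),\qquad H(\mathbf x[v:=t])\le t\iff t\ge H^*(\mathbf x).$$
*Moreover, $H^*$ is a survival function, and $H^*(\overline0)\ge H(\overline0)$.*

*Proof.* The function $t\mapsto H(\mathbf x[v:=t])-t$ is continuous and concave, positive at $0$, and nonpositive at $1$. This gives uniqueness and both equivalences. Monotonicity gives $H^*(\overline0)\ge H(\overline0)$.

The survival functions $t_0=1$ and $t_{k+1}(\mathbf x)=H(\mathbf x[v:=t_k(\mathbf x)])$ decrease to $H^*$. Their power series increase coefficientwise and have coefficient sum at most $1$. So the limit is a survival function. ∎

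### 4.2 The acceleration operator

Let $\alpha=1/(2n^2)$, and let $T$ be the least power of two with $T\ge2p/\alpha^2$. Let $E$ be a survival map with $E(\overline0)\ge\overline\gamma$. For $v,w\in[n]$, possibly equal, define
$$F^{vw}_i(\mathbf x)=\begin{cases}\mathbf x_i&\text{if } i\in\{v,w\},\\E_i(\mathbf x)&\text{otherwise,}\end{cases}\qquad H^{vw}=E_v\circ(F^{vw})^T ,$$
where the exponent denotes $T$-fold composition. Applying Lemma 4.1 to the coordinate $v$, define
$$\Phi(E)_v=\frac1n\sum_{w\in[n]}(H^{vw})^* .$$
In words, an individual of type $v$ picks a random type $w$. It reproduces for $T+1$ generations, during which descendants of types $v$ and $w$ are frozen. The frozen descendants of type $v$ then repeat this with the same $w$.

By Lemma 4.1, $\Phi(E)$ is a survival map with $\Phi(E)(\overline0)\ge\overline\gamma$. If $E(\mathbf y)=\mathbf y$, then $H^{vw}(\mathbf y)=\mathbf y_v$, and therefore $\Phi(E)(\mathbf y)=\mathbf y$.

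**Proposition 4.2.** *Let $m=4\lceil\log n\rceil$. Then $\alpha\,\mathbf y\le\Phi^m(g)(\overline0)\le\mathbf y$.*

The upper bound follows from monotonicity and $\Phi^m(g)(\mathbf y)=\mathbf y$. For the lower bound we compare $g$ with a Markov chain.

### 4.3 Comparison with a Markov chain

A *chain* is a Markov chain $P$ on $[n]\cup\{\dagger\}$ in which $\dagger$ is absorbing. It is a *minorant* of a survival map $E$ if
$$E_i(\mathbf z\odot\mathbf y)\ \ge\ \mathbf y_i\Big(P(i,\dagger)+\sum_{k\in[n]}P(i,k)\,\mathbf z_k\Big)\qquad\text{for all }i\in[n],\ \mathbf z\in[0,1]^n. \tag{3}$$

**Lemma 4.3.** *The map $g$ has a minorant $P$ with $P(i,\dagger)\ge\gamma$ for all $i$.*

*Proof.* The function $g_i$ is $\mathbf d_i$ plus a nonnegative combination of terms $\mathbf x_k$ and $\mathbf x_k+(1-\mathbf x_k)\mathbf x_l$. Replace each term of the second kind by $\mathbf x_k+(1-\mathbf y_k)\mathbf x_l$. We obtain an affine function with nonnegative coefficients. It is at most $g_i$ for $\overline0\le\mathbf x\le\mathbf y$, and it equals $\mathbf y_i$ at $\mathbf y$. Substituting $\mathbf x=\mathbf z\odot\mathbf y$ and dividing by $\mathbf y_i$ gives row $i$ of $P$, with $P(i,\dagger)=\mathbf d_i/\mathbf y_i\ge\gamma$. ∎

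From now on all chains satisfy $P(i,\dagger)\ge\gamma$, unless states are explicitly made absorbing. We define $\Phi$ on chains as well.

Start $P$ in $v$. Let $\theta$ be the first time at which it has made $T+1$ consecutive steps without entering $v$. Stop at time $\theta$, or earlier upon entering $\{w,\dagger\}\setminus\{v\}$. Let $R^{vw}$ be the distribution of the final state, and put
$$\Phi(P)(v,\cdot)=\frac1n\sum_{w\in[n]}R^{vw}.$$
Note that $\Phi(P)(v,\dagger)\ge P(v,\dagger)\ge\gamma$.

**Lemma 4.4.** *If $P$ is a minorant of $E$, then $\Phi(P)$ is a minorant of $\Phi(E)$.*

*Proof.* The chain obtained from $P$ by making $v$ and $w$ absorbing is a minorant of $F^{vw}$. The bracket in (3) lies in $[0,1]$, so by monotonicity the product of two minorants is a minorant of the composition.

Let $q$ be the distribution reached from $v$ by one step of $P$ followed by $T$ steps of the modified chain. It follows that
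$$H^{vw}(\mathbf z\odot\mathbf y)\ge\mathbf y_v\Big(q(\dagger)+\sum_kq(k)\mathbf z_k\Big).$$
The run defining $R^{vw}$ repeats this experiment until its outcome differs from $v$. So $R^{vw}$ is $q$ conditioned on that event, which has probability at least $\gamma$. Put
$$\zeta=\frac{q(\dagger)+\sum_{k\ne v}q(k)\mathbf z_k}{1-q(v)}\in[0,1].$$
The inequality above, applied to $\mathbf z[v:=\zeta]$, gives $H^{vw}((\mathbf z\odot\mathbf y)[v:=\zeta\mathbf y_v])\ge\zeta\mathbf y_v$. By Lemma 4.1, $(H^{vw})^*(\mathbf z\odot\mathbf y)\ge\zeta\mathbf y_v$. Averaging over $w$ proves the claim. ∎

A chain may need exponentially many steps to reach $\dagger$, because it can be caught in traps nested to depth $n$. The following lemma shows that $\Phi$ resolves all traps in logarithmically many rounds.

**Lemma 4.5.** *We have $\Phi^m(P)(i,\dagger)\ge\alpha$ for all $i\in[n]$.*

*Proof.* We begin with an observation. Let $D\subseteq[n]\setminus\{v\}$. Start $P$ in $v$, and let $\sigma$ be the first time it is in $D\cup\{\dagger\}$. Then
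$$\Pr[\sigma\le\theta]\ge\tfrac12\quad\Longrightarrow\quad\Phi(P)(v,w)\ge\alpha\ \text{ for some }w\in D\cup\{\dagger\}. \tag{4}$$
Indeed, $D\cup\{\dagger\}$ has at most $n$ elements. So for one of them, say $w$, with probability at least $1/(2n)$ we have $\sigma\le\theta$ and the state at time $\sigma$ is $w$. On this event the run defining $R^{vw}$ (or $R^{vv}$, if $w=\dagger$) stops in $w$. That distribution has weight $1/n$ in $\Phi(P)(v,\cdot)$, which proves (4).

Say that $C\subseteq[n]$ *attracts* $P$ if $P(i,C\cup\{\dagger\})\ge\alpha$ for all $i\in[n]\setminus C$. We show that if $C$ attracts $P$, then some $C'$ with $|C'|\le\frac23|C|$ attracts $\Phi^2(P)$.

*First application of $\Phi$.* Fix any $v\in[n]$, let $D=C\setminus\{v\}$, and cut the run of $P$ at its visits to $v$. Each piece does exactly one of the following:

- it enters $D\cup\{\dagger\}$ within $T+1$ steps, before returning to $v$;
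- it makes $T+1$ steps that avoid $C\cup\{v,\dagger\}$;
- it returns to $v$ within $T+1$ steps, without having entered $D\cup\{\dagger\}$.

The first case has probability at least $\gamma$. The second has probability at most $(1-\alpha)^T\le\gamma$, since $C$ attracts $P$. The pieces are independent and identically distributed, so the first case occurs before the second with probability at least $1/2$. Let $P'=\Phi(P)$. By (4), every $v\in[n]$ has a state
$$w(v)\in(C\setminus\{v\})\cup\{\dagger\}\quad\text{with}\quad P'(v,w(v))\ge\alpha .$$

*Choice of $C'$.* Consider the loopless undirected graph on $C$ with the edges $\{v,w(v)\}$ for $v\in C$ and $w(v)\neq\dagger$. Each of its subgraphs has at most as many edges as vertices, and so has a vertex of degree at most $2$. Hence the graph is $3$-colourable. Let $I$ be an independent set with $|I|\ge|C|/3$, and let $C'=C\setminus I$.

*Second application of $\Phi$.* If $v\in I$, then $w(v)\in C'\cup\{\dagger\}$. If $v\notin C$, then $w(v)\in I\cup C'\cup\{\dagger\}$. Thus from every state outside $C'$, the chain $P'$ reaches $C'\cup\{\dagger\}$ within two steps with probability at least $\alpha^2$. It fails to do so within $T$ steps with probability at most $(1-\alpha^2)^{T/2}\le1/2$. Since $\theta>T$, we can apply (4) to $P'$ with $D=C'$ and any $v\notin C'$. So $C'$ attracts $\Phi(P')$.

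The set $[n]$ attracts every chain, and $n\,(2/3)^{m/2}<1$. Therefore the empty set attracts $\Phi^m(P)$, which is the claim. ∎

*Proof of Proposition 4.2.* Let $P$ be the chain of Lemma 4.3. By Lemma 4.4, $\Phi^m(P)$ is a minorant of $\Phi^m(g)$. Put $\mathbf z=\overline0$ in (3) and apply Lemma 4.5. ∎

## 5 Approximating $\mu_f$ in parallel

### 5.1 Computing with tables

For a survival function $G$ and $K\ge1$, define
$$G^{[K]}(\mathbf x)=K\cdot G(\mathbf x/K).$$
Concavity along rays shows that $G^{[K]}$ is nondecreasing in $K$, and that
$$G^{[2K]}(\mathbf x)\ge G^{[K]}(\mathbf x)+G(\overline0). \tag{5}$$

Let $\mathbb D=\{0,\gamma,2\gamma,\ldots,1\}$. For $r\ge0$, let $\operatorname{up}(r)$ be the least element of $\mathbb D$ that is at least $\min(r,1)$. By (5), rounding costs only a factor $2$ in $K$. If $G(\overline0)\ge\gamma$, then
$$G(\mathbf x)\le r\le G^{[K]}(\mathbf x)\quad\Longrightarrow\quad G(\mathbf x)\le\operatorname{up}(r)\le G^{[2K]}(\mathbf x). \tag{6}$$

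A *probe* is a vector of $\mathbb D^n$ with at most two nonzero components, each a power of two. There are $O(n^2p^2)$ probes, including $\overline0$. A *$K$-table* of $G$ is a map $\tau$ from the probes to $\mathbb D$ such that
$$G(\mathbf a)\le\tau(\mathbf a)\le G^{[K]}(\mathbf a)\qquad\text{for all probes }\mathbf a .$$

We extend any real function $\tau$ on the probes to all $\mathbf x\in\mathbb D^n$. If $\mathbf x_k>0$, write $\mathbf x_k=\lambda_kc_k$, where $c_k$ is a power of two and $1\le\lambda_k<2$. If $\mathbf x_k=0$, put $c_k=0$ and $\lambda_k=1$. Define
$$\widetilde\tau(\mathbf x)=\sum_k(\lambda_k-1)\,\tau(c_k\boldsymbol\delta_k)+\frac1{n-1}\sum_{k<l}\tau(c_k\boldsymbol\delta_k+c_l\boldsymbol\delta_l).$$
This expression is linear in $\tau$, with nonnegative coefficients. The next lemma says that the probes determine a survival function up to an error $4n$ in our sense.

**Lemma 5.1.** *If $\tau$ is a $K$-table of $G$, then $G(\mathbf x)\le\widetilde\tau(\mathbf x)\le G^{[4nK]}(\mathbf x)$ for all $\mathbf x\in\mathbb D^n$.*

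*Proof.* It suffices to prove
$$G(\mathbf x)\le\widetilde G(\mathbf x)\le G^{[4n]}(\mathbf x) \tag{7}$$
for every survival function $G$. The first inequality then gives $G\le\widetilde G\le\widetilde\tau$. The second, applied to the survival function $\mathbf x\mapsto G(\mathbf x/K)$ and multiplied by $K$, gives $\widetilde\tau\le G^{[4nK]}$.

All three terms of (7) are linear in $G$. For $G=1$ we have $1\le\widetilde G\le3n/2$. So let $G$ be of the form (2), and put $a_k=1-(1-c_k)^{\nu_k}$. Then
$$\widetilde G(\mathbf x)=\sum_k\lambda_ka_k-\frac1{n-1}\sum_{k<l}a_ka_l .$$
For all $b_1,\ldots,b_n\in[0,1]$ we have
$$\sum_kb_k-\sum_{k<l}b_kb_l\ \le\ 1-\prod_k(1-b_k)\ \le\ \sum_kb_k-\frac1{n-1}\sum_{k<l}b_kb_l. \tag{8}$$
These expressions are multilinear, so it is enough to check (8) on $\{0,1\}^n$. If $r\ge1$ of the $b_k$ equal $1$, it reads $r-\binom r2\le1\le r-\binom r2/(n-1)$, which holds for $r\le n$.

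For the first inequality of (7), put $b_k=1-(1-\mathbf x_k)^{\nu_k}$. Monotonicity and concavity give $a_k\le b_k\le\lambda_ka_k$. Hence
$$G(\mathbf x)\le1-\prod_k(1-a_k)+\sum_k(b_k-a_k)\le\widetilde G(\mathbf x),$$
where the last step uses the right half of (8).

For the second inequality, let $L=4n$. Since $\mathbf x_k/L=(\lambda_k/L)c_k$ and $\lambda_k/L\le1$, concavity gives $1-(1-\mathbf x_k/L)^{\nu_k}\ge\lambda_ka_k/L$. The left half of (8) and $\lambda_k\lambda_l\le4$ yield
$$L\cdot G(\mathbf x/L)\ge L\Big(1-\prod_k(1-\lambda_ka_k/L)\Big)\ge\sum_k\lambda_ka_k-\frac4L\sum_{k<l}a_ka_l\ge\widetilde G(\mathbf x).\qquad∎$$

All operations occurring in $\Phi$ can now be carried out on tables.

**Lemma 5.2.** *Let $G,G_1,\ldots,G_n$ be survival functions given by $K$-tables. In polynomial size and depth $O(\log N)$ one can compute an $8nK$-table of each of the following:*

- (a) *the composition $G\circ(G_1,\ldots,G_n)$, if $G(\overline0)\ge\gamma$;*
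- (b) *the average $\frac1n\sum_kG_k$, if $G_k(\overline0)\ge\gamma$ for all $k$;*
- (c) *the function $G^*$ for a coordinate $v$, if $G(\overline0)\ge\gamma$.*

*Proof.* Let $\tau,\tau_1,\ldots,\tau_n$ be the tables, and let $L=4nK$. We treat all probes $\mathbf a$ in parallel.

(a) Write $E=(G_1,\ldots,G_n)$ and $\mathbf b=(\tau_1(\mathbf a),\ldots,\tau_n(\mathbf a))\in\mathbb D^n$. Then $E(\mathbf a)\le\mathbf b\le L\cdot E(\mathbf a/L)$. By Lemma 5.1 and monotonicity,
$$G(E(\mathbf a))\le G(\mathbf b)\le\widetilde\tau(\mathbf b)\le L\cdot G(\mathbf b/L)\le L\cdot G(E(\mathbf a/L)).$$
We output $\operatorname{up}(\widetilde\tau(\mathbf b))$ and apply (6).

(b) We output $\operatorname{up}(\frac1n\sum_k\tau_k(\mathbf a))$ and apply (6).

(c) We output the least positive $\hat t\in\mathbb D$ with $\widetilde\tau(\mathbf a[v:=\hat t])\le\hat t$, or $\hat t=1$ if there is none. In both cases $G(\mathbf a[v:=\hat t])\le\hat t$. So $\hat t\ge G^*(\mathbf a)$ by Lemma 4.1.

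For the upper bound, let $t=\operatorname{up}(L\cdot G^*(\mathbf a/L))$. If $t<1$, then $t/L\ge G^*(\mathbf a/L)$, and Lemmas 5.1 and 4.1 give
$$\widetilde\tau(\mathbf a[v:=t])\le L\cdot G\big((\mathbf a/L)[v:=t/L]\big)\le t .$$
So $\hat t\le t$, and this also holds if $t=1$. By (6), $t\le(G^*)^{[2L]}(\mathbf a)$.

It remains to bound the depth. Evaluating $\widetilde\tau$ takes table lookups, multiplications and one iterated sum. In (c), the function $t\mapsto\widetilde\tau(\mathbf a[v:=t])$ is affine on $\mathbb D\cap[2^{-k},2^{-k+1})$ for each $0\le k\le p$. On each of these sets, the least solution of the resulting linear inequality is found by one division. We handle the $p+1$ sets in parallel and take the minimum. ∎

**Proposition 5.3.** *In polynomial size and depth $O(\log^3N)$ one can compute a vector $\mathbf u$ with $\mathbf y\le\mathbf u\le\Lambda\mathbf y$, where $\Lambda=2^{O(\log^3N)}$.*

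*Proof.* Evaluating $g$ at the probes and rounding up gives $2$-tables of its components.

Suppose we have tables of a survival map $E$ with $E(\overline0)\ge\overline\gamma$. For all $v,w$ in parallel, we compute tables of $(F^{vw})^T$ by $\log T$ squarings. In every power of $F^{vw}$, the components $v$ and $w$ are projections, whose exact values form $1$-tables. The other components are at least $\gamma$ at $\overline0$, so Lemma 5.2(a) applies to them. One more composition, one loop elimination and one average give tables of $\Phi(E)$.

Hence $m(\log T+3)=O(\log^2N)$ successive rounds of Lemma 5.2 yield $K$-tables $\tau_1,\ldots,\tau_n$ of $\Phi^m(g)$, with
$$K=2\,(8n)^{m(\log T+3)}=2^{O(\log^3N)}.$$
By Proposition 4.2, $\alpha\mathbf y_i\le\tau_i(\overline0)\le K\mathbf y_i$. Put $\mathbf u_i=\tau_i(\overline0)/\alpha$ and $\Lambda=K/\alpha$. ∎

### 5.2 From an estimate to many bits

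The Newton operator is $\mathcal N(\mathbf x)=\mathbf x+(\mathit{Id}-f'(\mathbf x))^{-1}(f(\mathbf x)-\mathbf x)$. It is known to halve the error measured against $\mathbf y$ [5, 6]. The following form of this estimate also gives quadratic convergence.

**Lemma 5.4.** *Let $\overline0\le\mathbf x\le\mu$ and $\mu-\mathbf x\le\lambda\mathbf y$ with $\lambda>0$. Then $\mathcal N(\mathbf x)$ is defined, and*
$$\overline0\le\mu-\mathcal N(\mathbf x)\le\frac{\lambda^2}{1+2\lambda}\,\mathbf y .$$

*Proof.* Let $\mathbf e=\mu-\mathbf x$ and $M=\mathit{Id}-f'(\mathbf x)$. By (1),
$$M\mathbf y=\mathbf d+B(\mathbf y,\mathbf y)+2B(\mathbf e,\mathbf y)\succ\overline0 .$$
So $\rho(f'(\mathbf x))<1$, and $M^{-1}$ exists and is nonnegative. Expanding $\mu=f(\mathbf x+\mathbf e)$ gives $\mu-\mathcal N(\mathbf x)=M^{-1}B(\mathbf e,\mathbf e)$. Since $\mathbf e\le\lambda\mathbf y$, the displayed identity implies $M\mathbf y\ge(\lambda^{-2}+2\lambda^{-1})B(\mathbf e,\mathbf e)$. Multiplying by $M^{-1}$ proves the claim. ∎

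A *rounded Newton step* computes $\mathcal N(\mathbf x)$ exactly, rounds each component down to a multiple of $\gamma^3$, and replaces negative components by $0$.

**Proposition 5.5.** *Starting from $\mathbf x=\max(\overline0,\overline1-\mathbf u)$, after $O(\log^3N)$ rounded Newton steps we have $\mathbf x\le\mu\le\mathbf x+\overline\gamma$.*

*Proof.* Initially $\overline0\le\mathbf x\le\mu$ and $\mu-\mathbf x\le\mathbf u-\mathbf y\le\Lambda\mathbf y$. A rounded step preserves $\overline0\le\mathbf x\le\mu$. Since $\mathbf y\ge\overline\gamma$, it turns an error bound $\lambda\mathbf y$ with $\lambda\ge\gamma$ into one with the factor
$$\frac{\lambda^2}{1+2\lambda}+\gamma^2\le\min\big(\tfrac34\lambda,\ 2\lambda^2\big).$$
So $O(\log\Lambda)$ steps reach $\lambda\le1/4$. Another $O(\log p)$ steps reach $\lambda\le\gamma$, and later steps maintain this bound. ∎

### 5.3 The algorithm

Algorithm 1 collects the steps.

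> **Algorithm 1: Procedure `parallelBounds`**
>
> **Input:** a PSP and a precision $j$. **Output:** vectors $\mathbf{lb},\mathbf{ub}$.
>
> 1. Reduce the degree to at most $2$. Find the bad SCCs and the consistent variables. Form the reduced PSP and multiply it by $1-\gamma$.
> 2. Compute $2$-tables of $g$.
> 3. Repeat $m$ times: replace the tables of the current map $E$ by tables of $\Phi(E)$.
> 4. Let $\mathbf x_i=\max(0,\,1-\tau_i(\overline0)/\alpha)$ for all $i$.
> 5. Apply $O(\log^3N)$ rounded Newton steps to $\mathbf x$, as in Proposition 5.5.
> 6. If $X_i$ is consistent, let $\mathbf{lb}_i=\mathbf{ub}_i=1$. Otherwise let $\mathbf{lb}_i=\mathbf x_i$ and $\mathbf{ub}_i=\mathbf x_i+\gamma(\Gamma+1)$.

**Theorem 5.6.** *Given an arbitrary PSP $f$ and a number $j$ in unary, of total length $N$, Algorithm 1 computes rational vectors with*
$$\mathbf{lb}\le\mu_f\le\mathbf{ub}\qquad\text{and}\qquad\mathbf{ub}-\mathbf{lb}\le2^{-j}(\overline1-\mu_f).$$
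*It can be implemented by logspace-uniform Boolean circuits of size polynomial in $N$ and depth $O(\log^5N)$, and hence in space $O(\log^5N)$.*

*Proof.* The consistent components are exact. For the others, Lemma 3.2 and Proposition 5.5 give $\mathbf{lb}_i\le(\mu_f)_i\le\mathbf{ub}_i$. By the choice of $p$ and Lemma 3.1,
$$\gamma(\Gamma+1)\le2^{-j}\beta\le2^{-j}\big(1-(\mu_f)_i\big).$$

Step 1 has depth $O(\log^2N)$. Steps 2–4 have depth $O(\log^3N)$ by Proposition 5.3. Each Newton step solves one rational linear system with entries of polynomial length, in depth $O(\log^2N)$. So step 5 has depth $O(\log^5N)$. All loop bounds depend only on $n$, $s$ and $j$, so the circuits are uniform. ∎

In particular, Problem (2) is not P-complete unless $\mathrm{NC}=\mathrm P$.

## 6 Consequences and limits

### 6.1 Case study: Stochastic context-free grammars

In a stochastic context-free grammar, the rules of each nonterminal carry rational probabilities of sum at most $1$. The probability of a word is the total probability of its parse trees. Theorem 5.6 directly approximates the probability that a derivation terminates.

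The probability of a given word was approximated in polynomial time in [6]. When $\varepsilon$-rules are allowed, deciding whether it is positive is P-complete [12].

**Corollary 6.1.** *Given an arbitrary stochastic context-free grammar, a word $\omega$ and $j$ in unary, the probability of $\omega$ can be approximated within $2^{-j}$ in NC.*

*Proof.* Using fresh nonterminals, we may assume that all rules have the form $X\to YZ$, $X\to Y$, $X\to a$ or $X\to\varepsilon$. Let $\pi_X(u)$ be the probability that $X$ derives $u$. The vector $\pi(\varepsilon)$ is the least fixed point $\mu$ of the PSP $f$ formed from all rules except those of the form $X\to a$. This settles $\omega=\varepsilon$.

For a nonempty word $u$ we have $\pi(u)=f'(\mu)\pi(u)+\mathbf r(u)$, where
$$\mathbf r_X(u)=\Pr(X\to u)+\sum_{Y,Z}\ \sum_{\substack{u=u_1u_2\\u_1,u_2\neq\varepsilon}}\Pr(X\to YZ)\,\pi_Y(u_1)\,\pi_Z(u_2).$$
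A consistent nonterminal derives $\varepsilon$ almost surely, and a nonterminal in a closed SCC derives no word. In both cases $\pi_X(u)=0$.

Let $U$ be the set of the other nonterminals. The matrix $f'(\mu)_{UU}$ is a principal submatrix of the Jacobian of the reduced PSP at its least fixed point. By Lemma 3.2, $W=(\mathit{Id}-f'(\mu)_{UU})^{-1}$ exists and $\|W\|\le\Gamma$. Replacing $\mu$ by a lower bound of accuracy $2^{-q}$ changes $W$ by at most $2\Gamma^22^{-q}$ in norm. So Theorem 5.6 approximates $W$ in NC to polynomially many bits.

The equations $\pi(u)_U=W\mathbf r(u)_U$, taken over the nonempty factors $u$ of $\omega$, form an arithmetic circuit of polynomial size. Its inputs are the entries of $W$ and the rule probabilities. Its outputs for $\omega$ are homogeneous of degree $4|\omega|-2$, with nonnegative integer coefficients of sum $s^{O(|\omega|)}$. Hence errors in $W$ grow by a factor of at most $(s\Gamma)^{O(|\omega|)}$, and a polynomial $q$ suffices.

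Circuits of polynomial size and degree over a commutative ring can be evaluated in polylogarithmically many parallel ring operations with polynomially many processors [14]. We clear denominators and compute modulo a power of two that exceeds the outputs. This modulus has polynomial length, so the evaluation is in NC. ∎

### 6.2 Lower bounds

The class $\#\mathrm{SAC}^1$ consists of the functions computed by uniform arithmetic circuits of polynomial size and logarithmic depth on $0/1$ inputs, with addition gates of unbounded fan-in and binary multiplication gates. It captures counting parse trees, and the integer determinant is a difference of two such functions (see [1]). The best known general depth bound for it is $O(\log^2N)$.

**Proposition 6.2.**

- (a) *The problem solved in Theorem 5.6 is $\#\mathrm{SAC}^1$-hard, already for acyclic PSPs.*
- (b) *Approximating a component of $\mu_f$ within any multiplicative factor is P-hard.*
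- (c) *If equations $X_i=\max(X_k,X_l)$ are allowed, approximation within absolute error $1/3$ is P-hard.*

*Proof.* (a) Arrange the circuit in layers, each containing gates of one kind, and let $2^k$ bound the fan-in. Put $e_0=0$. Put $e_{\ell+1}=2e_\ell$ for a multiplication layer and $e_{\ell+1}=e_\ell+k$ for an addition layer. Dividing the values in layer $\ell$ by $2^{e_\ell}$ turns the circuit into an acyclic PSP. The depth is logarithmic, so the last exponent $e$ is polynomially bounded. The precision $j=e+1$ determines the integer output.

(b) Such an approximation decides whether the component is positive, and hence whether a context-free grammar generates some word. This problem is P-complete [12].

(c) On the values $0$ and $1$, product and maximum are conjunction and disjunction. So the problem contains the monotone circuit value problem. ∎

The bound on the sums of the coefficients is also essential. Without it, the equations describe the termination probabilities of general recursive Markov chains, for which every nontrivial approximation is PosSLP-hard [7].

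## 7 Conclusions

We have shown that the least fixed point of every PSP can be approximated in NC, with guaranteed lower and upper bounds. Together with [13], this places both problems of [4] in NC. The same bound holds for the word probabilities of arbitrary stochastic context-free grammars.

The proof combines an acceleration of branching processes in logarithmically many rounds with a compact representation of generating functions whose errors remain controlled under composition and loop elimination. Our circuits have large polynomial size, and we make no claim about their practical performance. It remains open to close the gap between the $\#\mathrm{SAC}^1$ lower bound and the depth $O(\log^5N)$.
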